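\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\title{\bf Promise Constraint Satisfaction and Sublinear Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}
\maketitle

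\begin{abstract}
Atserias and Dalmau proved that a Promise Constraint Satisfaction
Problem (PCSP) requires linear width if its right template is not
reflexive and any two binary projections of its left template compose
to the full relation. Ciardo and \v{Z}ivn\'y relaxed the second
hypothesis to aperiodicity. We replace it by a strictly weaker one, the
existence of a \emph{ranking}, and derive two exact classifications.
First, a PCSP with a Boolean left template and an arbitrary right
template has either width $\max(r,3)$, where $r$ is the maximum arity,
or linear width, and an explicit system of identities tells which.
Second, a digraph forces linear width against every loopless right
template if and only if it contains a smooth connected subdigraph of
algebraic length one. Consequently, every PCSP of sublinear width has a
$4$-ary Siggers polymorphism. Finally, we show that these dichotomies do
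not extend to all templates. For every $\eta>0$ there is a PCSP with one
ternary relation whose optimal width lies between $n^{1/3-\eta}$ and
$O((n\log n)^{1/3})$. Thus, unlike for CSPs, sublinear width is strictly
stronger than bounded width. This settles a question raised by Ciardo
and \v{Z}ivn\'y.
\end{abstract}

\section{Introduction}

The constraint satisfaction problem (CSP) with template $\bS$ asks
whether a given relational structure $\bI$ has a homomorphism to
$\bS$~\cite{FV98}. The consistency algorithm attacks it by looking for a
compatible system of partial homomorphisms on the sets of at most $k$
elements. The value of $k$ that is needed for the answer to be correct
is the \emph{width} of the problem. For CSPs this parameter is
completely understood. If $\bS$ has weak near unanimity (WNU)
polymorphisms of all arities $m\geq3$, then width $\max(r,3)$ suffices,
where $r$ is the maximum arity in $\bS$~\cite{BK14,Barto16}. Otherwise
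the width is linear in the number of elements of the instance
(see~\cite{AO19}).

In a Promise CSP (PCSP) the template is a pair $(\bS,\bT)$ with
$\bS\to\bT$, and one must distinguish $\bI\to\bS$ from
$\bI\not\to\bT$~\cite{BG21,BBKO}. The problem is trivial if $\bT$ is
\emph{reflexive}, that is, if some element forms a constant tuple in
every relation. Atserias and Dalmau~\cite[Theorem~3]{AD22} proved that
if $\bT$ is not reflexive and any two binary projections of $\bS$
compose to $S^2$, then the width is linear. They deduced that WNUs of all
arities $m\geq3$ are necessary for sublinear width, and they showed that
these are not sufficient, even for Boolean templates.

The most general version of their theorem that we know of is due to
Ciardo and \v{Z}ivn\'y~\cite{CZ24}. It only requires $\bS$ to be
\emph{aperiodic}: for some $\tau$, any $\tau$ binary projections compose
to $S^2$. Chan and Ng~\cite{CN25} use a related hypothesis for random
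instances. They, and Conneryd, Ghannane and Pang~\cite{CGP26}, also fool
stronger algorithms on more special templates. Barto, Hadek and
Zhuk~\cite{BHZ26} describe each fixed level of consistency by a minion,
which does not by itself say how the levels compare.

Aperiodicity asks that \emph{every} long path in an instance forgets the
value at its starting point. This fails as soon as one coordinate of a
relation implies another, because an implication can be followed
forever. The idea of this paper is that the instance can be chosen so
that it has no long paths of the offending kinds. A \emph{ranking} of
$\bS$, defined in Section~\ref{sec:main}, is a finite certificate that
such instances exist with arbitrarily large chromatic number. Every
aperiodic structure has a ranking, but not conversely.

\begin{center}
\textbf{Main Result}: $\bS$ has a ranking and $\bT$ is not reflexive
$\Longrightarrow$ $(\bS,\bT)$ has linear width.
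\end{center}

We prove this in a more general form, stated for instances
(Theorem~\ref{thm:main}). That form is strong enough to give conditions
that are both necessary and sufficient in two cases.

The first case is that of a Boolean left template. We show that
sublinear width always implies a system of identities in two variables,
one for each intersecting family of sets. The WNU identities are among
them. When $\bS$ is Boolean and $\bT$ is arbitrary, this system in turn
implies width $\max(r,3)$. So the whole CSP picture, including the
algebraic criterion, the collapse and the gap, holds for these PCSPs
once WNUs are replaced by the larger system (Theorem~\ref{thm:boolean}).

The second case is that of digraphs. We determine exactly which left
templates force linear width against all loopless right templates
(Theorem~\ref{thm:digraph}). They are those that contain a smooth
connected subdigraph of algebraic length one, which is the hypothesis of
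the loop lemma of Barto, Kozik and Niven~\cite{BKN09}. Every other
digraph maps to a loopless digraph of width three. For digraphs, then,
the hypothesis of the Atserias--Dalmau theorem cannot be weakened any
further.

Ciardo and \v{Z}ivn\'y~\cite{CZ24} point out that it is not known
whether every PCSP of unbounded width has linear width. We show that the
answer is negative: there are templates with one ternary relation whose
width is close to $n^{1/3}$ (Theorem~\ref{thm:separation}). Hence no
single criterion can describe both bounded and sublinear width for all
templates.

Our proofs build on several known ideas. The random construction is a
bounded-degree form of the sparse incomparability lemma
(see~\cite{FV98}). Its analysis follows~\cite{AD22}, together with the
counting of long paths from~\cite{CZ24}. Implications between pairs
(variable, set of values) are central to the Prague instances of Barto
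and Kozik~\cite{BK16}. Ramsey's theorem was used to find terms in
algebras of bounded width by Jovanovi\'c, Markovi\'c, McKenzie and
Moore~\cite{JMMM16}, by Dragani\'c, Markovi\'c, Uljarevi\'c and
Zahirovi\'c~\cite{DMUZ18}, who treat two-variable identities, and by
Brady~\cite{Brady18}, who treats the loop lemma. Rankings are an
instance of Brady's compatible orders. Those three papers rely on the
theorem that a very weak form of consistency solves every CSP of bounded
width. No such theorem is available for PCSPs, and our instances must
withstand a linear number of levels.

\section{Preliminaries}

All structures are finite and all arities are positive. We write $S$ for
the domain of $\bS$, and $\bI|_X$ for the substructure induced by $X$.
For a relation $R$, its projections to one and two coordinates are
$\pr_iR$ and $\pr_{i,j}R$. For a binary relation $U$ and a set $A$, let
$A+U=\{b : (a,b)\in U\text{ for some }a\in A\}$. We write $\sP(D)$ for
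the family of \emph{nonempty proper} subsets of $D$. A \emph{constraint}
of $\bI$ is a pair $c=(R,(v_1,\dots,v_r))$ with
$(v_1,\dots,v_r)\in R^{\bI}$. The \emph{degree} of an element is the
number of its occurrences in constraints. A \emph{polymorphism} of
$(\bS,\bT)$ is a homomorphism $\bS^m\to\bT$, and $\Pol(\bS,\bT)$ is the
set of all of them.

\paragraph{Width}
A \emph{$k$-strategy} on $\bI$ and $\bS$ is a nonempty family $\sH$ of
homomorphisms $\bI|_X\to\bS$, with $|X|\leq k$, that is closed under
restrictions and has the \emph{extension property}: a member defined on
fewer than $k$ elements extends, within $\sH$, to any further element.
We write $\bI\leq_k\bS$ if there is one. A template $(\bS,\bT)$
\emph{has width $k(n)$} if $\bI\leq_{k(n)}\bS$ implies $\bI\to\bT$ for
every $\bI$ with $n$ elements. The width is \emph{bounded} if one can
take $k(n)=O(1)$, and \emph{sublinear} if one can take $k(n)=o(n)$. The
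width of $\bT$ is that of $(\bT,\bT)$.

We say that $(\bS,\bT)$ has \emph{linear width} if, for infinitely many
$k$, there is an instance $\bJ$ with $O(k)$ elements and $O(k)$
constraints such that $\bJ\leq_k\bS$ and $\bJ\not\to\bT$. Such a $\bJ$
has more than $k$ elements, so linear width excludes sublinear width.

\paragraph{Local interpretations}
The next lemma is a standard way to transport strategies
(compare~\cite{DO24}). Let $\bJ,\bA$ have a common signature, let
$\bJ^*,\bS$ have a common signature, and fix $w\geq1$. A \emph{name} is
a pair $(X,\nu)$, where $X\subseteq J$ has at most $w$ elements and
$\nu$ sends each homomorphism $\bJ|_X\to\bA$ to an element of $S$. We
abbreviate $\nu(h|_X)$ to $\nu(h)$. Names
$(X_1,\nu_1),\dots,(X_s,\nu_s)$ \emph{locally satisfy}
$Q\subseteq S^s$ if there is a set $Y\supseteq\bigcup_iX_i$ with
$|Y|\leq w$ such that $(\nu_1(h),\dots,\nu_s(h))\in Q$ for every
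homomorphism $h:\bJ|_Y\to\bA$.

\begin{lemma}\label{lem:names}
Suppose that each element of $\bJ^*$ is given a nonempty set of names,
so that:
\begin{enumerate}\itemsep=0pt
\item any two names of an element are joined by a sequence of names in
which consecutive ones locally satisfy equality;
\item the entries of every tuple in a relation $R^{\bJ^*}$ have names
that locally satisfy $R^{\bS}$.
\end{enumerate}
Then $\bJ\leq_{w(k+2)}\bA$ implies $\bJ^*\leq_k\bS$.
\end{lemma}

\begin{proof}
Let $\sH$ be a $w(k+2)$-strategy, and fix a name $(X_x,\nu_x)$ for each
$x\in J^*$. For each $P\subseteq J^*$ with $|P|\leq k$ and each
$h\in\sH$ with domain $\bigcup_{x\in P}X_x$, take the map
$x\mapsto\nu_x(h)$ on $P$. These maps inherit closure under restrictions
and the extension property from $\sH$.

Consider a tuple of $R^{\bJ^*}$ with entries in $P$. Extend $h$ to some
$h_1\in\sH$ that also covers the set $Y$ given by condition~2. For each
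entry $x$, follow a sequence of names from $(X_x,\nu_x)$ to the name
used in condition~2, keeping $h_1$ fixed. At each step, extend the
current map to the set that witnesses equality, and then restrict it to
$\dom(h_1)$ and the set of the new name. This uses at most $wk+2w$
elements and never changes the value. So the first and last names have
the same value under $h_1$, and the tuple is mapped into $R^{\bS}$.
\end{proof}

\paragraph{Free structures}
Let $(\bS,\bT)$ be a template, and let $\bA$ be a structure, of any
signature, whose relations are nonempty. The \emph{free structure}
$\bF(\bA)$ of~\cite{BBKO} has as elements the homomorphisms
$\bS^A\to\bT$. A tuple $(f_1,\dots,f_r)$ is in $R^{\bF(\bA)}$ if there
is a homomorphism $f:\bS^{R^{\bA}}\to\bT$ with
$f_i(\varphi)=f(\varphi\circ\pr_i)$ for all $i$ and all
$\varphi\in S^A$. Here $\pr_i$ is viewed as a map $R^{\bA}\to A$.
Evaluating at $a\in A$ and then applying a homomorphism $\bS\to\bT$
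shows that $\bA\to\bF(\bA)$.

\begin{lemma}\label{lem:free}
If $(\bA,\bF(\bA))$ has linear width, then so does $(\bS,\bT)$.
\end{lemma}

\begin{proof}
We apply the reduction of~\cite{BBKO} and keep track of its size. Given
$\bJ$, take a copy of $\bS^A$ for each element $v$, and a copy of
$\bS^{R^{\bA}}$ for each constraint $c=(R,(v_1,\dots,v_r))$. Identify
$(v_i,\varphi)$ with $(c,\varphi\circ\pr_i)$ for all $i$ and $\varphi$.
The size of the resulting structure $\bJ^*$ is linear in the number of
elements and constraints of $\bJ$. By definition, $\bJ^*\to\bT$ implies
$\bJ\to\bF(\bA)$.

Name $(v,\varphi)$ by $h\mapsto\varphi(h(v))$ on $\{v\}$, and name
$(c,\psi)$ by $h\mapsto\psi(h(v_1),\dots,h(v_r))$ on
$\{v_1,\dots,v_r\}$. Lemma~\ref{lem:names} applies, with $w$ the maximum
arity of $\bA$.
\end{proof}

\paragraph{Networks}
A \emph{network} is a graph with a nonempty set of at most $p$ values at
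each node and a binary relation on each edge. We identify a subgraph $F$
with its set of edges, and let $v(F)$ be the number of nodes that these
edges cover. A partial assignment $h$ of values to nodes is
\emph{consistent with $F$} if some assignment satisfies all edges of $F$
and agrees with $h$. We call $F$ \emph{critical for $h$} if it is
minimal among the subgraphs with which $h$ is not consistent. The
following argument is from~\cite[Section~5.3]{AD22}.

\begin{lemma}\label{lem:gap}
Suppose that $|F|\leq\lambda|\dom(h)|$ whenever $F$ is critical for $h$
and $|F|\leq s$. Let $k\leq s/(\lambda p)$, and let $\sH$ consist of the
assignments to at most $k$ nodes that are consistent with every $F$ with
$|F|\leq s$. Then $\sH$ is nonempty, is closed under restrictions, and
has the extension property.
\end{lemma}

\begin{proof}
A critical subgraph is nonempty, so the empty assignment is in $\sH$.
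Closure under restrictions is clear. Let $h\in\sH$ with $|\dom(h)|<k$,
and let $x\notin\dom(h)$. Suppose that no extension
$h_a=h\cup\{x\mapsto a\}$ is in $\sH$. Then each $h_a$ has a critical
subgraph $F_a$ with at most $\lambda k$ edges. Their union has at most
$s$ edges, so some assignment satisfies it and agrees with $h$. If this
assignment gives $x$ the value $a$, then $h_a$ is consistent with $F_a$,
a contradiction.
\end{proof}

\section{Main result and applications}\label{sec:main}

\subsection{Structure of PCSP templates of sublinear width}

A \emph{support} for $\bI$ over $\bS$ consists of a nonempty set
$D_v\subseteq S$ for each $v\in I$, and a relation
$R_c\subseteq R^{\bS}$ for each constraint $c=(R,(v_1,\dots,v_r))$, such
that $\pr_iR_c=D_{v_i}$ for all $i$. Its \emph{implication digraph} has
the nodes $(v,A)$ with $A\in\sP(D_v)$. For each constraint $c$ and all
$i\neq j$, it has an arc $(v_i,A)\to(v_j,B)$ whenever both pairs are
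nodes and $B=A+\pr_{i,j}R_c$. We call $\bI$ \emph{transient over $\bS$}
if it has a support whose implication digraph has no directed cycle.

A \emph{ranking} of $\bS$ consists of a nonempty set $D\subseteq S$, a
linear order $\prec$ on $\sP(D)$ and, for each symbol $R$ of arity $r$,
a relation $R'\subseteq R^{\bS}$ and maps
$\rho_1,\dots,\rho_r:\sP(D)\to\mathbb Z$. These must satisfy:
\begin{center}
\begin{tabular}{ll}
R1: & for all $i$, $\pr_iR'=D$ and $\rho_i$ is strictly increasing with
respect to $\prec$;\\
R2: & $\rho_i(A)<\rho_j(B)$ whenever $i\neq j$, $A,B\in\sP(D)$ and
$B=A+\pr_{i,j}R'$.
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Let $(\bS,\bT)$ be a PCSP template that does not have linear width; for
example, one of sublinear or bounded width. Then:
\begin{enumerate}\itemsep=0pt
\item every instance that is transient over $\bS$ has a homomorphism to
$\bT$;
\item if $\bS$ has a ranking, then $\bT$ is reflexive.
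\end{enumerate}
Moreover, if a template violates 1 or 2, then its linear width is
witnessed by instances of bounded degree.
\end{theorem}

The proof is in Section~\ref{sec:proof}. Part~2 contains the theorems
of~\cite{AD22} and~\cite{CZ24}. In those papers the binary projections
are taken from the product of all relations of $\bS$, which we may
assume has arity at least two. If $\bS$ is aperiodic, then all unary
projections equal $S$. Also, the digraph on $\sP(S)$ with arcs
$A\to A+U$, for $U$ a binary projection, has no walk of length $\tau$
and so is acyclic. Take $D=S$ and $R'=R^{\bS}$, and let all the $\rho_i$
be one and the same topological numbering of this digraph. The extra
freedom in a ranking is that $\rho_i$ may depend on $i$.

\begin{example}\label{ex:families}
A family $\sF$ of subsets of $[m]$ is \emph{intersecting} if any two of
its members, equal or not, meet. Let $\sF$ be a nonempty intersecting
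family of proper subsets of $[m]$. Let $R_{\sF}\subseteq\{0,1\}^{\sF}$
consist of the tuples $t_1,\dots,t_m$, where $t_j(Z)=1$ if and only if
$j\in Z$. Every structure on $\{0,1\}$ whose relations are of this form
has a ranking. Take $R'=R_\sF$ and $\{0\}\prec\{1\}$, and set
\[
\rho_Z(\{1\})=|Z|,\qquad \rho_Z(\{0\})=-|Z|.
\]
Condition R1 is clear. For R2, let $Z\neq Z'$ and
$U=\pr_{Z,Z'}R_{\sF}$. The set $\{1\}+U$ contains $1$, and it equals
$\{1\}$ only if $Z\subsetneq Z'$. The set $\{0\}+U$ equals $\{0\}$ only
if $Z'\subsetneq Z$. Finally, $\rho_Z(\{0\})<\rho_{Z'}(\{1\})$ always
holds.

For instance, the sets $\{1,2\},\{1,3\},\{2,3\},\{1,2,4\}$ give the
relation $\{1101,1011,0110,0001\}$. It has no constant tuple, and its
first coordinate implies its last. So neither it nor any of its
substructures is aperiodic.
\end{example}

\subsection{Algebraic implications}

For $Z\subseteq[m]$, let $[x,y]_Z$ be the $m$-tuple with $x$ at the
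positions in $Z$ and $y$ elsewhere. Consider the following condition on
a template $(\bS,\bT)$.
\begin{quote}
$(\star)$ There is a binary $g\in\Pol(\bS,\bT)$ such that, for every $m$
and every nonempty intersecting family $\sF$ of proper subsets of $[m]$,
some $m$-ary $f\in\Pol(\bS,\bT)$ satisfies $f([x,y]_Z)=g(x,y)$ for all
$Z\in\sF$ and all $x,y\in S$.
\end{quote}
When $m\geq3$ and $\sF$ consists of the sets of size $m-1$, these
identities make $f$ a WNU.

\begin{corollary}\label{cor:star}
Every PCSP template that does not have linear width satisfies $(\star)$.
\end{corollary}

\begin{proof}
Fix finitely many families, and let $\bA$ be the structure on $\{0,1\}$
with a relation $R_{\sF}$ for each of them. By Lemma~\ref{lem:free},
$(\bA,\bF(\bA))$ does not have linear width. By
Example~\ref{ex:families} and Theorem~\ref{thm:main}, $\bF(\bA)$ is
reflexive. A reflexive element is a binary polymorphism $g$, and the
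maps that witness its constant tuples are the required polymorphisms
$f$. (If some of the $t_j$ coincide, add dummy variables.) There are
only finitely many binary polymorphisms, so one $g$ works for all
families.
\end{proof}

\subsection{Boolean templates}

WNUs do not characterize bounded width for Boolean PCSPs~\cite{AD22}.
Condition $(\star)$ does.

\begin{theorem}\label{thm:boolean}
Let $(\bS,\bT)$ be a PCSP template with $S=\{0,1\}$ and maximum arity
$r$. The following statements are equivalent:
\begin{enumerate}\itemsep=0pt
\item[(a)] $(\bS,\bT)$ has width $\max(r,3)$,
\item[(b)] $(\bS,\bT)$ has bounded width,
\item[(c)] $(\bS,\bT)$ has sublinear width,
\item[(d)] $(\bS,\bT)$ satisfies $(\star)$.
\end{enumerate}
If they fail, then $(\bS,\bT)$ has linear width.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:star}, we only need to prove that (d) implies (a).
Let $\sH$ be a $\max(r,3)$-strategy on $\bI$ and $\bS$.

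We first find a map $\sigma:I\to\{0,1\}$ whose restrictions to at most
two elements all lie in $\sH$. Define it one element at a time, starting
from a member of $\sH$. For a new element $w$ and an old element $u$,
let $L_u$ be the set of $b$ such that
$\{u\mapsto\sigma(u),w\mapsto b\}\in\sH$. By the extension property,
these subsets of $\{0,1\}$ are nonempty and intersect pairwise. So they
have a common element, which we take as $\sigma(w)$.

Let $\sigma'(v)=1-\sigma(v)$ if members of $\sH$ give $v$ both values,
and let $\sigma'(v)=\sigma(v)$ otherwise. We claim that
$v\mapsto g(\sigma(v),\sigma'(v))$ is a homomorphism $\bI\to\bT$. Take
$(v_1,\dots,v_\ell)\in R^{\bI}$, and let $t_1,\dots,t_m\in R^{\bS}$ be
its images under the members of $\sH$ that are defined on it. Put
$Z_i=\{j:t_j(i)=\sigma(v_i)\}$. The restriction of $\sigma$ to any two
of the $v_i$ extends, within $\sH$, to the whole tuple. So the $Z_i$
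form an intersecting family. Moreover,
\[
(t_1(i),\dots,t_m(i))=[\sigma(v_i),\sigma'(v_i)]_{Z_i},
\]
and $Z_i=[m]$ exactly when $\sigma'(v_i)=\sigma(v_i)$.

If every $Z_i$ equals $[m]$, then the image of the tuple is
$g(t_1,t_1)\in R^{\bT}$. Otherwise, let $f$ be given by $(\star)$ for
the family of those $Z_i$ that are proper. Setting $x=y$ in its
identities gives $f(x,\dots,x)=g(x,x)$. Hence the image of the tuple is
$f(t_1,\dots,t_m)\in R^{\bT}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first fix the parameters. We then replace a transient instance by a
large sparse one that still has no homomorphism to $\bT$, and show that
the new instance is consistent up to a linear level. The last subsection
derives part~2 from part~1.

\subsection{Setting the stage}

Let $\bI$ be transient over $\bS$, with support $(D_v),(R_c)$, and
suppose that $\bI\not\to\bT$. Let $r$ be the maximum arity, $q=|T|$,
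$\gamma$ the number of constraints of $\bI$, and $M$ the number of nodes
of the implication digraph. Set
\[
\tau=2M+2,\qquad \delta=\frac1{6\tau},\qquad d=16rq^r,\qquad
\Delta=4(r\gamma d)^2,\qquad K=3\gamma d\,2^rr^2 .
\]
Fix $\alpha\in(0,1/r]$ with $K\alpha^\delta\leq1/4$. All of these are
constants, and $n$ will be a large integer.

\subsection{Probabilistic construction}

A \emph{copy} of a constraint $c=(R,(v_1,\dots,v_\ell))$ is a constraint
$(R,((v_1,x_1),\dots,(v_\ell,x_\ell)))$ on the set $I\times[n]$. The
\emph{incidence graph} of a list of copies has the elements of
$I\times[n]$ and the copies as its nodes. It has one edge for each
position of each copy, joining the copy to the element in that position.
Two parallel edges count as a cycle.

\begin{lemma}\label{lem:random}
For all large $n$ there is a list of at most $\gamma dn$ copies, with
incidence graph $\Gamma$, such that:
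\begin{enumerate}\itemsep=0pt
\item[P1:] for each constraint $c$ of arity $\ell$ and all sets
$X_1,\dots,X_\ell\subseteq[n]$ of size at least $n/q$, some copy of $c$
has $x_i\in X_i$ for all $i$;
\item[P2:] every element has degree at most $\Delta$, and every cycle of
$\Gamma$ has more than $\tau$ edges;
\item[P3:] every subgraph $F$ of $\Gamma$ with $|F|\leq\alpha n$
satisfies $|F|-v(F)\leq\delta|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $dn$ copies of each constraint, choosing all the $x_i$ uniformly
and independently. For fixed $c$ and $X_1,\dots,X_\ell$, the number of
copies as in P1 is binomial with mean at least $16rn$. By the Chernoff
bound, it is below $8rn$ with probability at most $e^{-2rn}$. There are
at most $\gamma2^{rn}$ choices, so with probability $1-o(1)$ all of
these numbers are at least $8rn$.

Call a copy \emph{bad} if it contains an element of degree more than
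$\Delta$, or lies on a cycle with at most $\tau$ edges. There are at
most $r\gamma dn$ positions. For each of them, the expected number of
other positions that hold the same element is at most $r\gamma d$. By
Markov's inequality, the expected number of bad copies of the first kind
is at most $r\gamma dn\cdot r\gamma d/\Delta=n/4$. The expected number
of cycles through exactly $j$ copies is at most
$(\gamma dnr^2)^jn^{-j}$, which is $O(1)$ for $j\leq\tau$. So, for large
$n$, with probability at least $1/2$ there are at most $n$ bad copies.

Now fix a set of $m\leq\alpha n$ copies and expose their positions in
order. Call a position a \emph{repeat} if its element has already been
seen. Whatever the past, this has probability at most $rm/n\leq1$. So
the probability that some such set has more than $(1+\delta)m$ repeats
is at most
\[
\sum_{1\leq m\leq\alpha n}\Big(\frac{3\gamma dn}{m}\Big)^m2^{rm}
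\Big(\frac{rm}{n}\Big)^{(1+\delta)m}
\leq\sum_{1\leq m\leq\alpha n}\big(K(m/n)^\delta\big)^m\leq\frac13 .
\]

All three good events hold together with positive probability. Fix such
an outcome and delete the bad copies. Then P1 and P2 hold. For P3, let
$F$ cover $m\leq|F|$ copies, and add to $F$ all the edges at these
copies. This does not decrease $|F|-v(F)$. Afterwards, this quantity
equals the number of repeats minus $m$, which is at most $\delta m$.
\end{proof}

Let $\bJ$ be the instance on $I\times[n]$ formed by these copies. It has
bounded degree, and it has $O(n)$ elements and constraints.

\begin{lemma}\label{lem:nohom}
$\bJ\not\to\bT$.
\end{lemma}

\begin{proof}
Given a homomorphism $\bJ\to\bT$, let $b_v$ be its most frequent value
on $\{v\}\times[n]$. This value is taken at least $n/q$ times. By P1,
$v\mapsto b_v$ is a homomorphism $\bI\to\bT$, a contradiction.
\end{proof}

\subsection{Proof of consistency}

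We turn $\Gamma$ into a network. The values of an element $(v,x)$ are
those in $D_v$, and the values of a copy of $c$ are the tuples in $R_c$.
The edge at position $i$ requires the $i$-th entry of the tuple to equal
the value of the element. By the definition of a support, every value at
one end of an edge is compatible with some value at the other end.

\begin{lemma}\label{lem:mix}
On a path of $\Gamma$ with $\tau$ edges, any choice of values at the two
ends extends to an assignment that satisfies all edges of the path.
\end{lemma}

\begin{proof}
Fix the value at one end, and follow the set of attainable values along
the path. This set is never empty. The path contains $M+1$ consecutive
element nodes. From one of them to the next, the set changes from $A$ to
$A+\pr_{i,j}R_c$, for some $c$ and some $i\neq j$. If all $M+1$ sets
were proper, they would give a walk through $M+1$ nodes in an acyclic
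digraph with $M$ nodes. So at some node all values are attainable, and
the same is then true at every later node.
\end{proof}

\begin{lemma}\label{lem:critical}
If $F$ is critical for $h$ and $|F|\leq\alpha n$, then
$|F|\leq6\tau|\dom(h)|$.
\end{lemma}

\begin{proof}
Let $P=\dom(h)$, and take all degrees in $F$. Every node of degree one
is in $P$. Otherwise we could remove its edge, satisfy the rest of $F$
in agreement with $h$, and then choose a value for that node. In the
same way, by Lemma~\ref{lem:mix}, $F$ has no path with $\tau$ edges
whose inner nodes all have degree two and lie outside $P$.

Let $Z$ be the set of nodes of $F$ that are in $P$ or have degree at
least three. All other nodes have degree two. A component that avoids
$Z$ would be a cycle, and by P2 it would contain a forbidden path. So
the edges of $F$ split into $\theta$ \emph{threads}, that is, paths or
cycles whose ends are in $Z$ and whose inner nodes are not. For the same
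reason, each thread has fewer than $\tau$ edges, so
$\theta\geq|F|/\tau$. Summing the degrees over $Z$ gives
$2\theta\geq3(|Z|-|P|)$. Also, $v(F)=|Z|+|F|-\theta$. By P3,
\[
\frac{|F|}{6\tau}\geq|F|-v(F)=\theta-|Z|\geq\frac\theta3-|P|
\geq\frac{|F|}{3\tau}-|P| ,
\]
and the lemma follows.
\end{proof}

Apply Lemma~\ref{lem:gap} with $s=\lfloor\alpha n\rfloor$,
$\lambda=6\tau$, $p=|S|^r$ and $k=\lfloor s/(\lambda p)\rfloor$. Keep
only the assignments whose domains consist of elements of $J$. Each of
them is consistent with the at most $r$ edges at any one copy, so it is
a partial homomorphism to $\bS$. Hence $\bJ\leq_k\bS$, with
$k=\Omega(n)$. Together with Lemma~\ref{lem:nohom}, this proves part~1,
with instances of bounded degree.

\subsection{From rankings to transient instances}

Suppose that $\bS$ has a ranking, and let $L=|\sP(D)|$. If $L=0$, then
$|D|=1$ and $\bS$ is reflexive by R1, so $\bT$ is reflexive too.
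Otherwise, let $N$ be large and define $\bI$ as follows. Its elements
are the strictly increasing maps $u:(\sP(D),\prec)\to[N]$, which we
identify with the $L$-subsets of $[N]$. A tuple $(u_1,\dots,u_\ell)$ is
in $R^{\bI}$ if $u_i(A)<u_j(B)$ whenever $i\neq j$, $A,B\in\sP(D)$ and
$B=A+\pr_{i,j}R'$.

The sets $D_u=D$ and the relations $R_c=R'$ form a support. The number
$u(A)$ increases strictly along every arc of its implication digraph, so
$\bI$ is transient.

Suppose that $\bI\to\bT$. By Ramsey's theorem, if $N$ is large enough,
the homomorphism takes a constant value $b$ on the $L$-subsets of some
$W\subseteq[N]$ with $|W|=rL$. For each symbol $R$, the maps $\rho_i$
take at most $rL$ values in total. Let $\iota$ be an increasing
injection of these values into $W$. By R1 and R2, the tuple
$(\iota\circ\rho_1,\dots,\iota\circ\rho_\ell)$ is in $R^{\bI}$. So
$(b,\dots,b)\in R^{\bT}$ for every $R$. Thus a violation of part~2
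yields a violation of part~1, and the proof is complete. \qed

\section{Digraphs}

The \emph{net length} of an oriented walk is the number of its forward
steps minus the number of its backward steps. A nonempty digraph is
\emph{smooth} if every vertex has an in-neighbor and an out-neighbor. It
has \emph{algebraic length one} if it has a closed oriented walk of net
length one. Connected means weakly connected.

\begin{theorem}\label{thm:digraph}
For every digraph $\bS$, the following statements are equivalent:
\begin{enumerate}\itemsep=0pt
\item[(a)] $\bS$ has a smooth connected subdigraph of algebraic length
one,
\item[(b)] $(\bS,\bT)$ has linear width for every loopless $\bT$ with
$\bS\to\bT$,
\item[(c)] $(\bS,\bT)$ has unbounded width for every loopless $\bT$ with
$\bS\to\bT$,
\item[(d)] $\bS$ has no homomorphism to a loopless digraph of width $3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
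Let $(\bS,\bT)$ be a PCSP template, of any signature, that has sublinear
width. Let $(a_1,b_1),\dots,(a_m,b_m)$ be the arcs of a smooth connected
digraph $\bA$ of algebraic length one. Then some $f\in\Pol(\bS,\bT)$
satisfies the identity
$f(x_{a_1},\dots,x_{a_m})\approx f(x_{b_1},\dots,x_{b_m})$. In
particular, there is a $4$-ary Siggers polymorphism:
$f(x,y,z,x)\approx f(y,x,y,z)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:free} and Theorem~\ref{thm:digraph}, $\bF(\bA)$ has a
loop, and the map that witnesses it is the required $f$. For the last
statement, use the arcs $xy,yx,zy,xz$.
\end{proof}

The digraph with arcs $xy,yx,zy,xz$ is not aperiodic: a step forward
from $y$ followed by a step backward always returns to $y$. The same
fact keeps any instance with an arc from being transient over it with
full supports. We therefore apply Theorem~\ref{thm:main} to an auxiliary
digraph, and come back by means of the arc digraph
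construction~\cite{HE72}, which was used for PCSP reductions
in~\cite{KOWZ23}.

In Theorem~\ref{thm:digraph}, it is immediate that (b) implies (c) and
that (c) implies (d). We prove the other two implications.

\subsection{Lower bound}

We show that (a) implies (b). Strategies for a subdigraph are also
strategies for $\bS$. So we may assume that $\bS$ itself is smooth and
connected and has algebraic length one. Let $E$ be its arc relation. We
write composition of relations from left to right by juxtaposition, and
$E^{-j}$ for the $j$-th power of the converse of $E$. The next lemma is
a variant of a standard fact (see~\cite{BKN09,Brady18}).

\begin{lemma}\label{lem:smooth}
There is an $m\geq1$ such that every relation
$P=E^{a_1}E^{-b_1}\cdots E^{a_t}E^{-b_t}$, with $t\geq1$ and all
$a_i,b_i\geq m$, has a power equal to $S^2$.
\end{lemma}

\begin{proof}
By smoothness, $EE^{-1}$ and $E^{-1}E$ contain the identity. Hence the
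relations $E^jE^{-j}$ increase with $j$. Choose $m\geq1$ so that they
equal a fixed relation $C$ for all $j\geq m$. This relation is reflexive
and symmetric, and $ECE^{-1}=C$. It follows that
\begin{equation}\label{eq:commute}
EC\subseteq ECE^{-1}E=CE .
\end{equation}

Let $\sim$ be the transitive closure of $C$. Since $ECE^{-1}=C$ and
every vertex has an in-neighbor, in-neighbors of equivalent vertices are
equivalent. So passing to an in-neighbor defines a map $\pi$ on the
classes. Every vertex has an out-neighbor, so $\pi$ is onto and
therefore a permutation. By connectivity it is a single cycle, and a
closed walk of net length one gives it a fixed point. So there is only
one class, and $C^s=S^2$ for $s=|S|$.

Let $d=\sum_i(a_i-b_i)$. Replacing $P$ by its converse if necessary,
assume that $d\geq0$. Write $P=E^{a_1-m}CP'$, where $P'$ is the product
of the remaining factors. The relation $P'E^{a_1-m}$ is a product of
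factors $E$ and $E^{-1}$ whose exponents sum to $d$. By cancellation, it
contains $E^d$. Using~\eqref{eq:commute} and smoothness,
\[
P^{s+1}\supseteq E^{a_1-m}(CE^d)^sCP'\supseteq
E^{a_1-m+ds}C^{s+1}P'=S^2 .\qedhere
\]
\end{proof}

Fix this $m$. Let $\hat\bS$ be the digraph on $S\times\{-,+\}$ with the
following arcs:
\[
\begin{array}{ll}
(a,-)\to(b,-)\ \text{ and }\ (a,+)\to(b,+) & \text{for }(a,b)\in E,\\
(a,-)\to(b,+) & \text{for }(a,b)\in E^{m+1}.
\end{array}
\]
It is smooth. Let $\hat E$ be its arc relation.

\begin{lemma}\label{lem:tournament}
Every transitive tournament is transient over $\hat\bS$.
\end{lemma}

\begin{proof}
Take all the vertices and arcs of $\hat\bS$ as the support. A cycle in
the implication digraph projects to a closed oriented walk in the
tournament. Such a walk has both forward and backward steps. After
rotating the cycle, we get a nonempty proper set $A$ with $A+Q=A$, where
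$Q=\hat E^{a_1}\hat E^{-b_1}\cdots\hat E^{a_t}\hat E^{-b_t}$, $t\geq1$,
and all $a_i,b_i\geq1$.

A walk can cross from $-$ to $+$ in each forward run, and cross back in
each backward run. So on the minus vertices $Q$ contains
$E^{a_1+m}E^{-(b_1+m)}\cdots E^{a_t+m}E^{-(b_t+m)}$. By
Lemma~\ref{lem:smooth}, some power $Q^j$ contains all pairs of minus
vertices. Every vertex is related by $Q$ to a minus vertex, because the
first backward run can be made to end on the minus side and the walk can
then stay there. The same holds for the converse of $Q$, which has the
same form. Hence $Q^{j+2}$ is the full relation, contrary to $A+Q=A$.
\end{proof}

Now let $\bT$ be loopless with $\bS\to\bT$. Put $q_0=|T|$,
$q_{i+1}=2^{q_i}$, and $q=\max(q_m,2|S|)$. The digraph $\hat\bS$ is
loopless, so it maps to the complete graph $\bK_q$. The transitive
tournament on $q+1$ vertices does not. By Lemma~\ref{lem:tournament} and
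Theorem~\ref{thm:main}, for infinitely many $k$ there is a digraph $\bG$
of bounded degree, with $O(k)$ vertices, such that $\bG\leq_k\hat\bS$
and $\bG\not\to\bK_q$.

Let $\bG_0=\bG$. For $i\geq1$, let $\bG_i$ have the directed walks
$(y_0,\dots,y_i)$ of $\bG$ as vertices, with arcs
$(y_0,\dots,y_i)\to(y_1,\dots,y_{i+1})$. The vertices of $\bG_{i+1}$ are
the arcs of $\bG_i$. A proper coloring of $\bG_{i+1}$ with $j$ colors
gives one of $\bG_i$ with $2^j$ colors: give each vertex the set of
colors of its outgoing arcs. Hence $\bG_m\not\to\bT$. Since $\bG$ has
bounded degree, $\bG_m$ has $O(k)$ vertices and arcs. The next lemma
completes the proof of (b).

\begin{lemma}
$\bG_m\leq_{k'}\bS$ for $k'=\lfloor k/(m+2)\rfloor-2$.
\end{lemma}

\begin{proof}
For each pair in $E^{m+1}$, fix a directed walk of length $m+1$ that
joins it. Let $(y_0,\dots,y_m)$ be a vertex of $\bG_m$, and let $h$ be a
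homomorphism to $\hat\bS$ defined on its entries. Write
$h(y_i)=(a_i,\epsilon_i)$. Put $t_i=i-m$ if $\epsilon_i=-$, and $t_i=i$
if $\epsilon_i=+$. Then $t_{i+1}-t_i$ is $1$ or $m+1$, and
$(a_i,a_{i+1})\in E^{t_{i+1}-t_i}$. Inserting the fixed walk where
needed, we get a directed walk in $\bS$ that is at $a_i$ at time $t_i$.
Since $t_0\leq0\leq t_m$, it has a position $\nu(h)$ at time $0$. We
take $(\{y_0,\dots,y_m\},\nu)$ as the only name of this vertex.

For a directed walk $(y_0,\dots,y_{m+1})$ in $\bG$, the same formulas
define one walk in $\bS$ over the times from $t_0$ to $t_{m+1}$. The
name of $(y_0,\dots,y_m)$ returns its position at time $0$. The name of
$(y_1,\dots,y_{m+1})$, whose indices are shifted by one, returns its
position at time $1$. These two positions form an arc. So
Lemma~\ref{lem:names} applies with $w=m+2$.
\end{proof}

\subsection{Upper bound}

We show that if (a) fails, then so does (d). Let $p=|S|$. For a digraph
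$\bI$, let $I_0$ be the set of vertices that have both an incoming and
an outgoing directed walk of length $p$.

In $\bS$, the vertices of $S_0$ are those that lie on two-way infinite
directed walks. So every component of $\bS|_{S_0}$ is smooth. The net
lengths of the closed walks in a component form a group $\ell\mathbb Z$.
Here $\ell\geq1$ because the component has a directed cycle, and
$\ell\neq1$ because (a) fails. The component therefore maps to the
directed cycle of length $\ell\geq2$. Let $\bU$ be the disjoint union of
these cycles. Form $\bT$ by adding two transitive tournaments $L$ and
$L'$, with $p$ vertices each, together with all arcs from $L$ to
$U\cup L'$ and from $U$ to $L'$. This digraph is loopless.

For every $\bI$, a homomorphism $\bI|_{I_0}\to\bU$ extends to a
homomorphism $\bI\to\bT$. Send each vertex that has no incoming walk of
length $p$ into $L$, in increasing order of the length of its longest
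incoming walk. Send the other vertices outside $I_0$ into $L'$, in
decreasing order of the length of their longest outgoing walk. In
particular, $\bS\to\bT$.

It remains to see that $\bT$ has width $3$. Take a $3$-strategy on $\bI$
and $\bT$. Following walks two vertices at a time, we see that every
value it gives to a vertex of $I_0$ has an incoming and an outgoing walk
of length $p$ in $\bT$. Such a value lies in $U$. In each component of
$\bI|_{I_0}$, fix one vertex and a value for it, say on a cycle of
length $\ell$. Keep this vertex assigned, and follow any closed walk
through it with two further vertices. This shows that the net length of
the walk is divisible by $\ell$. So the component maps to that cycle,
and $\bI\to\bT$. This proves Theorem~\ref{thm:digraph}. \qed

\section{Separation of sublinear width from bounded width}

For $p\geq3$, let $\bS_p$ have as elements the pairs $(a,b)\in[p]^2$
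with $a\neq b$, and the single ternary relation
\[
\big\{\,((a,b),(b,c),(a,c)) : a,b,c\in[p]\text{ are distinct}\,\big\}.
\]
Let $\bT_q$ be the structure on $[q]$ whose relation consists of all
non-constant triples. The map $(a,b)\mapsto a$ shows that
$\bS_p\to\bT_q$ whenever $q\geq p$.

\begin{theorem}\label{thm:separation}
Let $p\geq20$ be divisible by $4$. The following statements hold:
\begin{enumerate}\itemsep=0pt
\item The template $(\bS_p,\bT_{p^3})$ has width $O((n\log n)^{1/3})$.
\item If $\bS_p\to\bT$ and $\bT$ is not reflexive, then $(\bS_p,\bT)$
does not have width $O(n^{1/3-6/p})$.
\end{enumerate}
In particular, $(\bS_p,\bT_{p^3})$ has sublinear width but not bounded
width.
\end{theorem}

The elements of an instance behave like the edges of a hidden graph, and
its constraints behave like triangles. The problem is thus to color the
edges of a $p$-colorable graph with no monochromatic triangle.

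\subsection{Upper bound}

The next lemma treats small and large degrees separately, as does
Wigderson's coloring algorithm~\cite{Wig83}. Fix $n\geq1$, and put
$t=\lceil(2n\ln(2n))^{1/3}\rceil$, so that $t\geq2$.

\begin{lemma}\label{lem:edges}
Let $p\geq1$, and let $\bG$ be a graph with at most $n$ edges such that
$\bG\leq_{pt}\bK_p$. Then the edges of $\bG$ can be colored with $p^3$
colors so that no triangle is monochromatic.
\end{lemma}

\begin{proof}
We use induction on $p$. If $p=1$, then $\bG$ has no edges. Let
$p\geq2$, and let $\sH$ be a $pt$-strategy.

As long as there is a vertex $x$ with fewer than $t$ remaining
neighbors, do the following. Use $\sH$ to color these neighbors properly
with $p$ colors, give each remaining edge $xy$ the color of $y$, and
delete $x$. If a triangle loses a vertex in this process, then its two
edges at the first deleted vertex get different colors.

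Suppose that the remaining graph $\bG'$ has $v>0$ vertices. Its minimum
degree is at least $t$, so $v\leq2n/t\leq n$. Choose $t$ of its vertices
uniformly and independently. A given vertex has no neighbor among them
with probability at most $e^{-t^2/v}\leq e^{-t^3/(2n)}\leq1/(2n)$. So
there is a set $X$ with $|X|\leq t$ that contains a neighbor of every
vertex of $\bG'$.

Fix $h_0\in\sH$ with domain $X$. Partition the vertices of $\bG'$ into
classes $V_1,\dots,V_p$ so that each vertex in $V_a$ has a neighbor
$x\in X$ with $h_0(x)=a$. Take the members of $\sH$ that extend $h_0$,
and restrict them to subsets of $V_a$ of size at most $(p-1)t$. The
resulting maps avoid the color $a$, and they witness
$\bG|_{V_a}\leq_{(p-1)t}\bK_{p-1}$.

By induction, color the edges inside the classes, using one set of
$(p-1)^3$ new colors for all classes. Give each edge between $V_a$ and
$V_b$, for $a\neq b$, the new color $\{a,b\}$. No triangle of $\bG'$ is
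monochromatic, and we have used at most
$p+(p-1)^3+\binom p2\leq p^3$ colors.
\end{proof}

\begin{proof}[Proof of 1]
Let $\bI$ have $n$ elements, and suppose that
$\bI\leq_{3(pt+2)}\bS_p$. The vertices of $\bG$ are the classes of
$I\times\{1,2\}$ under the equivalence relation generated by
\[
(u,1)\sim(w,1),\qquad (u,2)\sim(v,1),\qquad (v,2)\sim(w,2)
\]
for all constraints $(u,v,w)$. For each $v\in I$, join the class of
$(v,1)$ to the class of $(v,2)$ by an edge.

Name $(v,i)$ by the map on $\{v\}$ that sends $h$ to the $i$-th entry of
$h(v)$. Lemma~\ref{lem:names}, with sets of size at most three, gives
$\bG\leq_{pt}\bK_p$. In particular, $\bG$ has no loops. Color its edges
by Lemma~\ref{lem:edges}, and give each $v\in I$ the color of its edge.
The three edges of a constraint form a triangle, so this is a
homomorphism $\bI\to\bT_{p^3}$.
\end{proof}

\subsection{Lower bound}

We use the following theorem of R\"odl and Ruci\'nski~\cite{RR95}. For
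every $q$ there is a $C>0$ such that, with probability tending to one as
$m\to\infty$, every $q$-coloring of the edges of the random graph
$G(m,Cm^{-1/2})$ has a monochromatic triangle.

\begin{proof}[Proof of 2]
Let $q=|T|$, $\beta=p/4\geq5$ and $\gamma=1/2-2/\beta>0$. Draw $\bG$
from $G(m,Cm^{-1/2})$. The probability that some set of
$v\leq m^\gamma$ vertices spans at least $\beta v$ edges is at most
\[
\sum_{1\leq v\leq m^\gamma}m^v\binom{v^2}{\beta v}(Cm^{-1/2})^{\beta v}
\leq\sum_{1\leq v\leq m^\gamma}\big(m\,(Cvm^{-1/2})^\beta\big)^v
\leq\sum_{v\geq1}(C^\beta/m)^v=o(1).
\]
So for all large $m$ we can fix a graph $\bG$ on $[m]$ that has no such
set, has $n=\Theta(m^{3/2})$ edges, and has a monochromatic triangle in
every $q$-coloring of its edges.

View $\bG$ as a network with values $[p]$ and inequality on every edge.
Let $F$ be critical for $h$, with $|F|\leq m^\gamma/2$. Then
$v(F)\leq m^\gamma$, so $|F|<\beta v(F)$. A node outside $\dom(h)$ has
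degree at least $p$ in $F$, since otherwise it could be colored last.
Hence
\[
4\beta\,(v(F)-|\dom(h)|)\leq2|F|<2\beta v(F).
\]
This gives $v(F)<2|\dom(h)|$, and so $|F|<2\beta|\dom(h)|$. By
Lemma~\ref{lem:gap}, $\bG\leq_k\bK_p$ for some $k=\Omega(m^\gamma)$.

Let $\bI$ have as elements the $n$ edges $(x,y)$ of $\bG$, written with
$x<y$. For each triangle $x<y<z$, it has the constraint
$((x,y),(y,z),(x,z))$. Since $\bT$ has no constant triple, the choice of
$\bG$ gives $\bI\not\to\bT$. Name $(x,y)$ by $h\mapsto(h(x),h(y))$ on
$\{x,y\}$. By Lemma~\ref{lem:names}, $\bI\leq_{k'}\bS_p$ for some
\[
k'=\Omega(m^\gamma)=\Omega(n^{2\gamma/3})=\Omega(n^{1/3-16/(3p)}).
\]
Since $16/3<6$, the statement follows.
\end{proof}

\subsection{Discussion and an open problem}

The Atserias--Dalmau theorem leads to two questions about a left
template $\bS$. Does it force unbounded width against every
non-reflexive right template? Does it force linear width against all of
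them? Theorems~\ref{thm:boolean} and~\ref{thm:digraph} show that the two
questions coincide for Boolean structures and for digraphs, and answer
them there. Theorem~\ref{thm:separation} shows that they differ already
for a single ternary relation.

For general structures we have a sufficient condition for linear width,
and we do not claim that it is necessary. Finding the exact answer to
either question remains open. We also do not know whether the collapse
of bounded width to a fixed level in Theorem~\ref{thm:boolean} extends
to left templates with larger domains.

\end{document}
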